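\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Av}{\mathcal A}
\newcommand{\Ent}{\mathcal G}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\numberwithin{equation}{section}

\title{Analytic distributionally uniquely ergodic systems\\
on spheres and compact Lie groups}
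\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct real-analytic diffeomorphisms of all odd dimensional spheres and all
compact connected Lie groups whose only invariant distributions are the multiples of
the volume. On groups of rank at least two we obtain flows with the same property.
On $\Sp^3\times\Sp^3$ the diffeomorphisms can be chosen to have no other invariant
hyperfunction.
\end{abstract}

\section{Introduction}

We study the cohomological equation $\psi\circ f-\psi=\phi$ for a diffeomorphism $f$
of a closed manifold, and ask which manifolds carry maps for which it has as few
obstructions as possible. If the equation has a smooth solution, then every
$f$-invariant distribution vanishes on $\phi$. There is always one such obstruction,
because there is an invariant measure. When there is no other, $f$ is called
\emph{distributionally uniquely ergodic}. Minimal translations of tori have this
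property, and so do smooth circle diffeomorphisms with irrational rotation number
\cite{AvK}. In contrast, homogeneous flows on compact manifolds other than tori have
infinitely many independent invariant distributions, even when they are uniquely
ergodic \cite{FFR}.

Conjectures of Greenfield--Wallach \cite{GW} and of Katok predict that the
cohomological equation of a flow can be solved for all smooth functions of zero mean
only if the flow is conjugate to a Diophantine linear flow on a torus. Forni
\cite{Fo} proposed that distributional unique ergodicity should already force the
manifold to be a torus. Avila, Fayad and Kocsard \cite{AFK} disproved this by
constructing smooth distributionally uniquely ergodic diffeomorphisms of
$\T\times P$, where $P$ is a compact nilmanifold or a homogeneous space of compact
type. Their maps are skew products over a circle rotation, and the construction
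relies on this product structure. This leaves the problem of finding examples on
simply connected manifolds, starting with $\Sp^3$, and of making them real-analytic.
We know of no published solution. For invariant \emph{measures} on odd dimensional
spheres, the corresponding problem was solved by Fathi and Herman \cite{FH} in the
smooth category and by Fayad and Katok \cite{FK} in the analytic one.

The last three works use the approximation by conjugation method of Anosov and Katok
\cite{AK}, and so do we. One starts from an action $\{R_\alpha\}$ of a torus and
looks for $f$ in the closure of the set of maps $H\circ R_\alpha\circ H^{-1}$. If
$\alpha$ is rational and $h$ commutes with $R_\alpha$, then
\begin{equation}\label{eq_abc}
 (H\circ h)\circ R_\beta\circ (H\circ h)^{-1}\longrightarrow
 H\circ R_\alpha\circ H^{-1}\qquad\text{as }\beta\to\alpha,
\end{equation}
however large $h$ may be. The task is to choose $h$ so that the maps on the left come
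close to having the following property.

\begin{definition}[Distributional unique ergodicity]
Let $M$ be a closed manifold with a volume $\mu$ of total mass one. A volume
preserving diffeomorphism $f$ is distributionally uniquely ergodic (DUE) if every
continuous linear functional on $C^\infty(M)$ that vanishes on all functions
$\psi\circ f-\psi$ is a multiple of $\mu$. For a divergence free vector field $X$ the
definition is the same, with $X\psi$ in place of $\psi\circ f-\psi$.
\end{definition}

Such a system is in particular uniquely ergodic and minimal. We work under the
following assumption.
\begin{itemize}
\item[(H)] A compact connected Lie group $G$ acts transitively on the closed
orientable manifold $M$, and a central torus $\T^k\subset G$, $k\geq1$, acts freely.
\end{itemize}
We write $R_\alpha$ for the action of $\alpha\in\T^k=\R^k/\Z^k$, and $X_\alpha$ for
the generator of $t\mapsto R_{t\alpha}$ when $\alpha\in\R^k$. Assumption (H) holds for
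$\Sp^{2n-1}$, with $G=U(n)$ and the Hopf action. It holds for a compact connected Lie
group $L$ of rank $k\geq 1$, with $L$ acting on the left and a maximal torus acting on
the right. It also holds for complex Stiefel manifolds, for $\T\times P$ with $P$ an
orientable homogeneous space of a compact connected group, and for products of all
these.

Our maps and vector fields are \emph{entire}: they extend holomorphically to the
whole complexification $M_\C$ of $M$, which for a sphere is the complex quadric.
Section \ref{sec_prelim} gives the definitions.

\begin{main}\label{thm_A}
Assume {\rm(H)}. Every $R_\alpha$ is a limit, in the analytic topology, of entire
volume preserving DUE diffeomorphisms of $M$. In particular, all odd dimensional
spheres and all compact connected Lie groups carry real-analytic DUE diffeomorphisms.
\end{main}

\begin{main}\label{thm_B}
Assume {\rm(H)} with $k\geq 2$. Every $X_\alpha$ is a limit, in the analytic topology,
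of entire divergence free DUE vector fields. This applies to products of at least two
odd dimensional spheres and to compact connected Lie groups of rank at least two.
\end{main}

For an analytic map one can also take analytic test functions. The obstructions are
then the invariant hyperfunctions, that is, the invariant continuous linear
functionals on $C^\omega(M)$. We can eliminate these too on one simply connected
manifold.

\begin{main}\label{thm_C}
For $M=\Sp^3\times\Sp^3$ with its two Hopf actions, the diffeomorphisms $f$ in Theorem
\ref{thm_A} can be chosen so that every holomorphic function on $M_\C$ with zero mean
on $M$ is a locally uniform limit of functions $\psi\circ f-\psi$ with $\psi$
holomorphic on $M_\C$. Every $f$-invariant hyperfunction is then a multiple of the
volume.
\end{main}

\begin{remark}
We have not been able to prove Theorem \ref{thm_C} for a single sphere. Also, all
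three theorems assert that coboundaries are dense among functions of zero mean. They
do not assert that coboundaries form a closed space, so they do not decide the
conjectures of Greenfield--Wallach and Katok.
\end{remark}

Several ingredients of the proofs come from earlier work. Entire twists commuting with
a periodic rotation were used in \cite{FK}, and again in \cite{Fa}. The idea of
obtaining DUE maps from exact equidistribution is due to \cite{AFK}, and Lemma
\ref{lemma_sweep} is a variant of a lemma in \cite{FH}. Berger \cite{Be} constructed
analytic pseudo-rotations by approximating smooth conjugacies with entire ones. Our
approximation result is of Anders\'en--Lempert type \cite{AL}, and its proof uses
bivector fields in the spirit of \cite{KK}; see also \cite{DHKW} on holomorphic
approximation of real diffeomorphisms.

\subsection{Plan of the paper}

The remaining sections are organized as follows.
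\begin{itemize}
\item[i)] Section \ref{sec_due} defines approximate coboundaries and gives the
criterion that we use for distributional unique ergodicity.
\item[ii)] Section \ref{sec_constr} introduces the twists and outlines one step of the
construction.
\item[iii)] Section \ref{sec_proof} states the inductive step, Proposition
\ref{prop_step}, and deduces Theorems \ref{thm_A} and \ref{thm_B} from it.
\item[iv)] Section \ref{sec_exact} produces a smooth conjugacy after which a given
function has mean exactly zero on every orbit of the torus.
\item[v)] Section \ref{sec_prop} approximates this conjugacy by twists and proves
Proposition \ref{prop_step}.
\item[vi)] Section \ref{sec_hyper} proves Theorem \ref{thm_C}, using explicit
polynomial conjugacies.
\end{itemize}

\subsection{Preliminaries and notation}\label{sec_prelim}

From now on (H) is assumed. We denote by $\mu$ both the $G$-invariant volume form of
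mass one and the associated measure. Elements of $\Lie(G)$ are identified with the
vector fields they induce on $M$, which are divergence free. We write $\|\cdot\|_r$ for
a $C^r$ norm, $C_0^\infty(M)$ for the space of smooth real functions of zero mean, and
$e(t)=e^{2\pi it}$.

\medskip
\textbf{Analytic topology:} Write $M=G/K$ and let $M_\C=G_\C/K_\C$. This is a connected
complex manifold containing $M$ as a totally real submanifold of maximal dimension. A
function on $M$ is a \emph{polynomial} if its $G$-translates span a finite dimensional
space. Polynomials are dense in $C^\infty(M)$ and extend holomorphically to $M_\C$. For
a product of spheres they are the restrictions of ordinary polynomials, and $M_\C$ is
the product of the corresponding complex quadrics.

Let $\Ent$ be the group of biholomorphisms of $M_\C$ that restrict to volume preserving
diffeomorphisms of $M$. Its elements are the entire volume preserving diffeomorphisms.
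The analytic topology on $\Ent$ is that of locally uniform convergence on $M_\C$ of the
maps and their inverses. It makes $\Ent$ a completely metrizable topological group.
Similarly, the divergence free vector fields on $M$ that extend holomorphically to
$M_\C$ form a Fr\'echet space under locally uniform convergence. In both cases
convergence implies $C^\infty$ convergence on $M$.

\medskip
\textbf{Averages and weights:} The average of a function over the torus is
\[
 \Av u=\int_{\T^k}u\circ R_\alpha\,d\alpha .
\]
A complex function or vector field has \emph{weight} $w\in\Z^k$ if $R_\alpha^*$
multiplies it by $e(\langle w,\alpha\rangle)$. Every smooth function is a sum
$u=\sum_w u_w$ of functions of weight $w$. Here $u_0=\Av u$, and for each $r$ the norms
$\|u_w\|_r$ decay faster than any power of $|w|$.

\medskip
\textbf{Moser's lemma \cite{Mo}:} Let $N$ be a manifold with a volume form $\mu$. Let
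$u_0,u_1$ be smooth functions, both positive or both negative, with $u_1-u_0=\dv V$ for
a compactly supported vector field $V$. Put $u_t=(1-t)u_0+tu_1$. Then the time one map
$g$ of the time dependent field $-V/u_t$ satisfies
\begin{equation}\label{eq_moser}
 g^*(u_1\mu)=u_0\mu .
\end{equation}
Such a $V$ exists if $N$ is connected and $u_1-u_0$ has compact support and zero
integral.

\section{Distributional unique ergodicity}\label{sec_due}

\subsection{Approximate coboundaries}

\begin{definition}[Approximate coboundary]
A function $\phi\in C_0^\infty(M)$ is an $(r,\varepsilon)$-coboundary for a
diffeomorphism $f$ if $\|\phi-(\psi\circ f-\psi)\|_r<\varepsilon$ for some
$\psi\in C^\infty(M)$. It is an $(r,\varepsilon)$-coboundary for a vector field $X$ if
$\|\phi-X\psi\|_r<\varepsilon$ for some $\psi\in C^\infty(M)$.
\end{definition}

For fixed $\phi$, $r$ and $\varepsilon$ this is an open condition on $f$ or $X$,
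since the same $\psi$ works for all nearby systems.

\subsection{Criterion for distributional unique ergodicity}

Fix a dense sequence $\{\phi_j\}$ in $C_0^\infty(M)$.

\begin{lemma}\label{lemma_crit}
A volume preserving diffeomorphism or a divergence free vector field is DUE if, for
all $j,r\geq1$, the function $\phi_j$ is an $(r,1/r)$-coboundary for it.
\end{lemma}

\begin{proof}
Each $\phi_j$ is a $C^\infty$ limit of coboundaries. An invariant distribution $D$
therefore vanishes on every $\phi_j$, hence on $C_0^\infty(M)$. Thus $D=D(1)\mu$.
\end{proof}

\section{Construction of the conjugacies}\label{sec_constr}

Let $\Gamma$ be a proper closed subgroup of $\T^k$. It will be a finite group in the
proof of Theorem \ref{thm_A} and a circle in the proof of Theorem \ref{thm_B}.

\begin{definition}
A $\Gamma$-twist field is a vector field $\chi Z$, where $Z\in\Lie(G)$ and $\chi$ is a
real $\Gamma$-invariant polynomial with $Z\chi=0$. A $\Gamma$-twist is the time one map
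of such a field, namely
\begin{equation}\label{eq_twist}
 x\longmapsto\exp\big(\chi(x)Z\big)\cdot x .
\end{equation}
\end{definition}

A $\Gamma$-twist preserves $\mu$ because $\dv(\chi Z)=Z\chi=0$, and it commutes with
$\Gamma$ because $\Gamma$ is central. Formula \eqref{eq_twist} defines a holomorphic
self-map of $M_\C$. The identity $Z\chi=0$ continues to hold on $M_\C$, so replacing
$\chi$ by $-\chi$ gives the inverse map. Hence every $\Gamma$-twist belongs to $\Ent$.

\subsection{Plan for one step of the construction}

Let $P$ be a polynomial of zero mean. For Diophantine $\beta$, the function $P$ is
cohomologous under $h\circ R_\beta\circ h^{-1}$ to
\begin{equation}\label{eq_error}
 \Av(P\circ h)\circ h^{-1}.
\end{equation}
For unique ergodicity it is enough to make \eqref{eq_error} uniformly small, which
happens when $h$ spreads the orbits of the torus evenly over $M$. We need it to be small
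in $C^r$. This is harder, because a map that spreads the orbits evenly has large
derivatives. We proceed in two stages.
\begin{itemize}
\item[1)] We find a smooth volume preserving map $h_0$, commuting with $\Gamma$, for
which \eqref{eq_error} is identically zero. The size of its derivatives is then
irrelevant. To find it we move the positive and negative parts of the signed measure
$P\mu$ until they cancel on every orbit.
\item[2)] We approximate $h_0$ in the $C^\infty$ topology by a composition $h$ of
$\Gamma$-twists. We have no control of $h$ away from $M$, and \eqref{eq_abc} shows that
none is needed.
\end{itemize}

\section{Proof of Theorems \ref{thm_A} and \ref{thm_B}}\label{sec_proof}

Both theorems rest on the next statement, which is proved in Section \ref{sec_prop}.

\begin{proposition}[Inductive step]\label{prop_step}
Let $\Gamma\subset\T^k$ be a proper closed subgroup, and let $H\in\Ent$,
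$\phi\in C_0^\infty(M)$, $r\in\N$ and $\varepsilon>0$. There exist $h\in\Ent$ commuting
with $\Gamma$ and $u\in C^\infty(M)$ such that
\[
 \Av u=0\qquad\text{and}\qquad\|\phi-u\circ(H\circ h)^{-1}\|_r<\varepsilon .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_A}]
Let $\mathcal X$ be the closure in $\Ent$ of
$\{H\circ R_\alpha\circ H^{-1}: H\in\Ent,\ \alpha\in\T^k\}$. It is a Baire space and it
contains every $R_\alpha$. Let $\mathcal U_{j,r}$ be the open set of those
$f\in\mathcal X$ for which $\phi_j$ is an $(r,1/r)$-coboundary. By Lemma
\ref{lemma_crit} it suffices to show that each $\mathcal U_{j,r}$ is dense. For this it
is enough to approximate the maps $H\circ R_\alpha\circ H^{-1}$ with $\alpha$ rational.

Apply Proposition \ref{prop_step} with $\Gamma$ the finite group generated by $\alpha$,
$\phi=\phi_j$ and $\varepsilon=1/r$. Put $\tilde H=H\circ h$ and
$f_\beta=\tilde H\circ R_\beta\circ\tilde H^{-1}$. For Diophantine $\beta$ the function
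\begin{equation}\label{eq_fourier}
 \psi_0=\sum_{w\neq0}\frac{u_w}{e(\langle w,\beta\rangle)-1}
\end{equation}
is smooth and satisfies $\psi_0\circ R_\beta-\psi_0=u$. Hence
$\psi=\psi_0\circ\tilde H^{-1}$ satisfies $\psi\circ f_\beta-\psi=u\circ\tilde H^{-1}$,
and $f_\beta\in\mathcal U_{j,r}$. Letting $\beta\to\alpha$ through Diophantine vectors
and using \eqref{eq_abc} gives the required approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_B}]
We argue in the closure of $\{H_*X_\alpha: H\in\Ent,\ \alpha\in\R^k\}$ in the space of
entire divergence free vector fields. The fields with $\alpha\in\Q^k\setminus\{0\}$ are
dense in it. For such an $\alpha$ the group $\Gamma=\{t\alpha:t\in\R\}\subset\T^k$ is a
circle, and it is a proper subgroup because $k\geq2$. Take $h$ and $u$ from Proposition
\ref{prop_step}, with $\phi=\phi_j$ and $\varepsilon=1/r$, and put $\tilde H=H\circ h$.
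Since $h_*X_\alpha=X_\alpha$, the fields $\tilde H_*X_\beta$ tend to $H_*X_\alpha$ as
$\beta\to\alpha$. For Diophantine $\beta$ the smooth function
$\psi_0=\sum_{w\neq0}u_w/(2\pi i\langle w,\beta\rangle)$ satisfies
\[
 (\tilde H_*X_\beta)(\psi_0\circ\tilde H^{-1})=u\circ\tilde H^{-1}.
\]
So $\phi_j$ is an $(r,1/r)$-coboundary for $\tilde H_*X_\beta$. Baire's theorem and
Lemma \ref{lemma_crit} complete the proof.
\end{proof}

\section{Exact equidistribution}\label{sec_exact}

In the next two lemmas $N$ is a closed connected manifold with a free, non-transitive
action of a non-trivial torus $T$. In particular $\dim N\geq2$. We fix a $T$-invariant
volume form $\mu$ of mass one, and $\Av$ denotes the average over $T$.

\begin{lemma}\label{lemma_sweep}
Given non-empty open sets $O_1,\dots,O_m\subset N$, there is a diffeomorphism $g$
isotopic to the identity such that each $g^{-1}(O_i)$ meets every $T$-orbit.
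\end{lemma}

\begin{proof}
Give $N$ an invariant Riemannian metric and $N/T$ the quotient metric. For small
$\rho>0$ let $\{b_l\}$ be a maximal $\rho$-separated subset of $N/T$. A ball of radius
$4\rho$ in $N/T$ contains at most $C$ of these points, with $C$ independent of $\rho$.
The orbits are connected and their diameters are bounded away from zero. So, for small
$\rho$, no orbit can be covered by $Cm$ closed balls of radius $4\rho$. We can therefore
choose, one after another, points $x_{l,1},\dots,x_{l,m}$ on each orbit $b_l$ so that
any two of the chosen points are more than $4\rho$ apart.

The closed balls $B_{l,i}$ of centre $x_{l,i}$ and radius $\rho$ are disjoint and
smoothly embedded. For each $i$, every orbit meets $\bigcup_lB_{l,i}$, by maximality of
$\{b_l\}$. Since $N$ is connected and $\dim N\geq2$, some diffeomorphism $g'$ isotopic to
the identity sends each $x_{l,i}$ into $O_i$. Let $g''$ be a diffeomorphism isotopic to
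the identity that contracts each $B_{l,i}$ into a small enough neighbourhood of its
centre. Then $g=g'\circ g''$ maps $B_{l,i}$ into $O_i$.
\end{proof}

\begin{lemma}\label{lemma_balance}
Let $P\in C^\infty(N)$ be real with zero mean, and suppose that $\{P\neq0\}$ has finitely
many connected components. There is a smooth path of volume preserving diffeomorphisms
from the identity to a map $h$ with $\Av(P\circ h)=0$.
\end{lemma}

\begin{proof}
We may assume $P\not\equiv0$. All diffeomorphisms constructed below are isotopic to the
identity.

\medskip
\emph{Step 1: there is a diffeomorphism $g$ with $g^*(P\mu)=\tilde u\mu$ and
$\Av\tilde u=0$.} Apply Lemma \ref{lemma_sweep} to the components of $\{P\neq0\}$, call
the resulting map $g_1$, and write $g_1^*(P\mu)=u\mu$. Then $u$ has zero mean, and each
of the components $U_1,\dots,U_m$ of $\{u\neq0\}$ meets every orbit. By compactness there
is a smooth function $\rho_i\geq0$, compactly supported in $U_i$, with $\Av\rho_i>0$
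everywhere. Dividing it by its average, we arrange that $\Av\rho_i=1$.

Fix $\delta>0$ with $3\delta<\min_i|\int_{U_i}u\,d\mu|$. Choose a smooth function
$\theta:N\to[0,1)$, compactly supported in $\{u\neq0\}$, such that $v=(1-\theta)u$
satisfies $|v|\leq\delta$. The number $a_i=\int_{U_i}\theta u\,d\mu$ has the sign of $u$
on $U_i$, and $|a_i|>2\delta$. Define
\[
 \tilde u=v+\sum_{i=1}^m a_i\rho_i+\Big(\int v\,d\mu-\Av v\Big)\rho_1 .
\]
Then
\[
 \Av\tilde u=\sum_i a_i+\int v\,d\mu=\int u\,d\mu=0 .
\]
Since $|\int v\,d\mu-\Av v|\leq2\delta<|a_1|$, the functions $\tilde u$ and $u$ have the
same strict sign on each $U_i$. Their difference has compact support in $\bigcup_iU_i$.
Moreover
\[
 \int\rho_i\,d\mu=1,\qquad
 \int\rho_1\,\Av v\,d\mu=\int(\Av\rho_1)(\Av v)\,d\mu=\int v\,d\mu ,
\]
so $\int_{U_i}\tilde u\,d\mu=\int_{U_i}v\,d\mu+a_i=\int_{U_i}u\,d\mu$ for every $i$.
Moser's lemma, applied in each $U_i$, gives a diffeomorphism $g_2$ with
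$g_2^*(u\mu)=\tilde u\mu$. We take $g=g_1\circ g_2$.

\medskip
\emph{Step 2: correction of the volume.} Write $g^*\mu=J\mu$. Let $Y_1,\dots,Y_l$ be a
basis of generators of the action of $T$. Using Fourier series, solve
$\sum_iY_i^2b=J-\Av J$. The field $V=\sum_i(Y_ib)Y_i$ is tangent to the orbits and has
divergence $J-\Av J$. So \eqref{eq_moser} gives a diffeomorphism $\kappa_1$ that preserves
each orbit and satisfies $\kappa_1^*(J\mu)=(\Av J)\mu$. Next, $\Av J-1$ is the divergence
of a vector field, which we can make $T$-invariant by averaging. So \eqref{eq_moser}
gives $\kappa_2$, commuting with $T$, with $\kappa_2^*((\Av J)\mu)=\mu$.

The map $\kappa=\kappa_1\circ\kappa_2$ sends orbits to orbits, and $h=g\circ\kappa$
preserves $\mu$. Hence $(P\circ h)\mu=h^*(P\mu)=\kappa^*(\tilde u\mu)$. If $c$ is a
$T$-invariant function, then so is $c\circ\kappa^{-1}$, and therefore
\[
 \int c\,(P\circ h)\,d\mu=\int(c\circ\kappa^{-1})\,\tilde u\,d\mu=0 .
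\]
This means that $\Av(P\circ h)=0$.

\medskip
\emph{Step 3: correction of the isotopy.} Let $g_s$, $s\in[0,1]$, be a smooth path of
diffeomorphisms from the identity to $h$, and write $g_s^*\mu=J_s\mu$. Use a Riemannian
metric with volume form $\mu$, and apply \eqref{eq_moser} with $u_0=1$, $u_1=J_s$ and
$V=\nabla\Delta^{-1}(J_s-1)$. The resulting maps $\sigma_s$ depend smoothly on $s$. They
are the identity at both ends of the path, where $J_s=1$. Thus $g_s\circ\sigma_s$ is a
volume preserving path from the identity to $h$.
\end{proof}

We now return to $M$. Let $\mathcal D_\Gamma$ be the set of time one maps of smooth time
dependent vector fields that are divergence free and $\Gamma$-invariant.

\begin{proposition}\label{prop_exact}
Let $\Gamma\subset\T^k$ be a proper closed subgroup and let $P$ be a real polynomial of
zero mean. There exists $h_0\in\mathcal D_\Gamma$ with $\Av(P\circ h_0)=0$.
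\end{proposition}

\begin{proof}
If $\T^k$ is transitive on $M$, take the identity. Otherwise, consider $N=M/\Gamma$ with
the free action of $T=\T^k/\Gamma$ and the projected volume. The average $P_\Gamma$ of $P$
over $\Gamma$ is real-analytic on a compact manifold, so the semianalytic set
$\{P_\Gamma\neq0\}$ has finitely many components. Hence Lemma \ref{lemma_balance} applies
to the function that $P_\Gamma$ induces on $N$.

Lift the resulting path to $M$ by means of a connection on the principal $\Gamma$-bundle
$M\to N$. The lifted maps commute with $\Gamma$. They preserve $\mu$, since a
$\Gamma$-invariant measure is determined by its projection to $N$. So the endpoint $h_0$
lies in $\mathcal D_\Gamma$, and $\Av(P\circ h_0)=\Av(P_\Gamma\circ h_0)=0$.
\end{proof}

\section{Proof of the inductive proposition}\label{sec_prop}

\subsection{Approximation by twists}

\begin{proposition}\label{prop_dense}
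Let $\Gamma\subset\T^k$ be a proper closed subgroup. Every element of
$\mathcal D_\Gamma$ is a limit in $\Diff^\infty(M)$ of compositions of $\Gamma$-twists.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the closure in $\Diff^\infty(M)$ of the group generated by the
$\Gamma$-twists. Let $\mathfrak h$ be the set of smooth vector fields whose flows lie in
$\mathcal H$. This set is closed and contains the $\Gamma$-twist fields. It is a linear
space by the Lie--Trotter formula
\[
 \varphi_{V+W}^t=\lim_{n\to\infty}\big(\varphi_V^{t/n}\circ\varphi_W^{t/n}\big)^n ,
\]
which holds in the $C^\infty$ topology on a compact manifold. It is invariant under
$\mathcal H$, so together with $V$ and $W$ it contains
$[V,W]=\lim_{t\to0}((\varphi_V^t)^*W-W)/t$. Thus $\mathfrak h$ is a closed Lie algebra. We
denote its complexification by $\mathfrak h_\C$.

The flow of a time dependent field is a $C^\infty$ limit of compositions of flows of its
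values at fixed times. It is therefore enough to show that $\mathfrak h$ contains every
$\Gamma$-invariant divergence free field.

Let $\partial$ be the operator from bivector fields to vector fields defined by
$\iota_{\partial(V\wedge W)}\mu=d(\iota_V\iota_W\mu)$. Cartan's formula gives
\begin{equation}\label{eq_partial}
 \partial(V\wedge W)=[V,W]+(\dv V)W-(\dv W)V .
\end{equation}
Fix $X=X_\beta$, where $\beta\in\R^k$ has rationally independent coordinates.

\medskip
\emph{Step 1: $\partial(X\wedge W)\in\mathfrak h_\C$ for every $\Gamma$-invariant complex
field $W$.} Since $G$ is transitive, $W$ is a finite sum of fields $cZ$ with
$Z\in\Lie(G)$ and $c$ smooth. By averaging over $\Gamma$ we may take each $c$ to be
$\Gamma$-invariant, and by density we may take it to be a polynomial. The operators $X$ and
$Z$ commute and are skew-Hermitian on the finite dimensional space spanned by the
translates of $c$. So we may also assume that $Xc=iac$ and $Zc=ibc$ with $a,b\in\R$. Then
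\eqref{eq_partial} gives
\[
 \partial(X\wedge cZ)=(Xc)Z-(Zc)X=ic\,(aZ-bX).
\]
As $(aZ-bX)c=0$, the real and imaginary parts of this field are $\Gamma$-twist fields.

\medskip
\emph{Step 2: $\partial B\in\mathfrak h_\C$ for every $\Gamma$-invariant bivector field
$B$.} Let $\Lambda\subset\Z^k$ be the group of weights that are trivial on $\Gamma$. It is
infinite because $\Gamma$ is proper. If a field $W$ has weight
$w\in\Lambda\setminus\{0\}$, then by \eqref{eq_partial} and Step 1 the field
\[
 W':=W-\frac{\dv W}{2\pi i\langle w,\beta\rangle}\,X
 =\frac{\partial(X\wedge W)}{2\pi i\langle w,\beta\rangle}
\]
is divergence free and lies in $\mathfrak h_\C$. Given two fields $W_1,W_2$ with weights
in $\Lambda\setminus\{0\}$, we have $W_1\wedge W_2=W_1'\wedge W_2'+X\wedge W_3$ for some
$\Gamma$-invariant field $W_3$. Hence
\begin{equation}\label{eq_pair}
 \partial(W_1\wedge W_2)=[W_1',W_2']+\partial(X\wedge W_3)\in\mathfrak h_\C .
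\end{equation}

By transitivity, averaging and Fourier expansion, it suffices to treat
$B=c\,Z_1\wedge Z_2$, where $Z_1,Z_2\in\Lie(G)$ and $c$ has some weight $w_0\in\Lambda$.
Choose $w\in\Lambda\setminus\{0,-w_0\}$. The torus acts freely, so at each point some
smooth function of weight $w$ is non-zero. By compactness and normalization we obtain
finitely many functions $u_j$ of weight $w$ with $\sum_j|u_j|^2=1$. Then
\[
 B=\sum_j(cu_jZ_1)\wedge(\bar u_jZ_2),
\]
and \eqref{eq_pair} applies to each term.

\medskip
\emph{Step 3: the flux.} Let $V$ be $\Gamma$-invariant and divergence free. If $\eta$ is a
closed $G$-invariant $1$-form and $Z\in\Lie(G)$, the function $\eta(Z)$ is constant. By
transitivity it vanishes for all $Z$ only if $\eta=0$. Hence there is $Z\in\Lie(G)$ such
that
\[
 \int\eta(V-Z)\,d\mu=0
\]
for all such $\eta$. These forms represent all of $H^1(M,\R)$, so $\iota_{V-Z}\mu$ is
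exact by Poincar\'e duality. Averaging a primitive over $\Gamma$, we obtain
$V=Z+\partial B$ with $B$ a $\Gamma$-invariant bivector field. Since $Z$ is a
$\Gamma$-twist field, Step 2 gives $V\in\mathfrak h$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop_step}}

\begin{proof}[Proof of Proposition \ref{prop_step}]
The function $\phi\circ H$ has zero mean. So there is a real polynomial $P$ of zero mean
with $\|\phi-P\circ H^{-1}\|_r<\varepsilon/2$. The map
\[
 h\longmapsto E(h):=\Av(P\circ h)\circ(H\circ h)^{-1}
\]
is continuous from $\Diff^\infty(M)$ to $C^\infty(M)$. By Proposition \ref{prop_exact} it
vanishes at some $h_0\in\mathcal D_\Gamma$. By Proposition \ref{prop_dense} there is a
composition $h$ of $\Gamma$-twists with $\|E(h)\|_r<\varepsilon/2$. This $h$ belongs to
$\Ent$ and commutes with $\Gamma$. The function $u=P\circ h-\Av(P\circ h)$ satisfies
$\Av u=0$ and
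\[
 u\circ(H\circ h)^{-1}=P\circ H^{-1}-E(h),
\]
which gives the required estimate.
\end{proof}

\section{Invariant hyperfunctions on \texorpdfstring{$\Sp^3\times\Sp^3$}{S3 x S3}}
\label{sec_hyper}

For Theorem \ref{thm_C} the error \eqref{eq_error} must be small on large compact subsets
of $M_\C$, and approximation on $M$ cannot achieve this. Instead we make the error vanish
with a polynomial conjugacy.

We view $\Sp^3$ as the group of unit quaternions $z+\mathbf jw$, where $z,w\in\C$. The
Hopf action is right multiplication by $e(t)$, so that
$R_\alpha(x,y)=(x\,e(\alpha_1),\,y\,e(\alpha_2))$. The first lemma is related to Wood's
polynomial self-maps of spheres \cite{Wo}. Its proof uses a polynomial identity familiar
from \cite{Da}.

\begin{lemma}\label{lemma_m}
For every odd $n\geq1$ there is a polynomial map $m_n:\Sp^3\to\Sp^3$ with
$m_n(x\,e(t))=m_n(x)\,e(nt)$.
\end{lemma}

\begin{proof}
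Let $p(s)=c\int_0^s(\tau(1-\tau))^{n-1}d\tau$, with $c$ chosen so that $p(1)=1$. Then
$p(s)+p(1-s)=1$. Since $n$ is odd, $p$ is increasing on $\R$, and the polynomial
$p(s)/s^n$ is positive on $\R$. It therefore equals $|a(s)|^2$ on $\R$ for some complex
polynomial $a$. Put
\[
 m_n(z+\mathbf jw)=z^na(|z|^2)+\mathbf j\,w^na(|w|^2).
\]
This map has the stated equivariance, and its squared norm is $p(|z|^2)+p(|w|^2)=1$.
\end{proof}

\begin{lemma}\label{lemma_design}
Let $D\geq1$ and let $q\geq 1$ be odd. There is a polynomial map $\gamma:\Sp^3\to\Sp^3$
with $\gamma(x\,e(1/q))=\gamma(x)$ and with the following property. If $F(g,t)$ is a
polynomial of degree at most $D$ in $g\in\Sp^3$ and a trigonometric polynomial of degree
at most $D$ in $t$, then for every $x\in\Sp^3$
\begin{equation}\label{eq_design}
 \int_0^1F\big(\gamma(x\,e(t)),t\big)\,dt=\int_0^1\!\!\int_{\Sp^3}F(g,t)\,dg\,dt ,
\end{equation}
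where $dg$ is the Haar probability measure.
\end{lemma}

\begin{proof}
Let $\pi_\ell$ be the irreducible unitary representation of $\Sp^3$ of dimension
$\ell+1$. The polynomials of degree at most $D$ are spanned by the matrix coefficients of
$\pi_0,\dots,\pi_D$. We have $\pi_\ell(e(t))=\sum_{|\nu|\leq\ell}e(\nu t)\Pi_{\ell,\nu}$,
where the $\Pi_{\ell,\nu}$ are orthogonal projections of rank at most one.

For each $\ell\geq1$ there is $c_\ell\in\Sp^3$ such that
\begin{equation}\label{eq_legendre}
 \Pi_{\ell,0}\,\pi_\ell(c_\ell)\,\Pi_{\ell,0}=0 .
\end{equation}
Indeed, $\Pi_{\ell,0}=0$ when $\ell$ is odd. When $\ell$ is even, the matrix coefficient
in question is the Legendre polynomial of degree $\ell/2$, evaluated at the cosine of the
angle between $i$ and $c_\ell\,i\,c_\ell^{-1}$. This polynomial has a root in $(-1,1)$.

Let $n_s=q(2D+1)^s$ for $1\leq s\leq 2D$. These integers are odd. Define, with the
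factors in increasing order of $\ell$,
\[
 \gamma(x)=\prod_{\ell=1}^{D}m_{n_{2\ell-1}}(x)\,c_\ell\,m_{n_{2\ell}}(x)^{-1}.
\]
This is a polynomial map, because the inverse of a unit quaternion is its conjugate. By
Lemma \ref{lemma_m},
\[
 \gamma(x\,e(t))=\prod_{\ell=1}^{D}m_{n_{2\ell-1}}(x)\,e(n_{2\ell-1}t)\,c_\ell\,
 e(-n_{2\ell}t)\,m_{n_{2\ell}}(x)^{-1}.
\]
In particular $\gamma(x\,e(1/q))=\gamma(x)$.

Both sides of \eqref{eq_design} agree when $F$ does not depend on $g$. So it remains to
show that
\[
 \int_0^1\pi_\ell\big(\gamma(x\,e(t))\big)\,e(\nu_0t)\,dt=0
 \qquad\text{for }1\leq\ell\leq D,\ |\nu_0|\leq D .
\]
Expand each factor $\pi_\ell(e(\pm n_st))$ in terms of the projections $\Pi_{\ell,\nu}$.
The integrand becomes a sum of terms with frequencies $\nu_0+\sum_s\pm\nu_sn_s$, where
all $|\nu_s|\leq D$. Since $n_s>D(1+n_1+\dots+n_{s-1})$, such a frequency is zero only if
all the $\nu_s$ are zero. The corresponding term contains the factor \eqref{eq_legendre},
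so it vanishes.
\end{proof}

\begin{proposition}\label{prop_poly}
Let $P$ be a polynomial of zero mean on $M=\Sp^3\times\Sp^3$ and let $q\geq1$ be odd.
There is a polynomial map $h\in\Ent$ such that $\Av(P\circ h)=0$ and $h$ commutes with
every $R_\alpha$ with $q\alpha=0$.
\end{proposition}

\begin{proof}
Take $\gamma$ from Lemma \ref{lemma_design}, with $D\geq\deg P$, and let $h=h_1\circ h_2$,
where
\[
 h_1(x,y)=(\gamma(y)x,\;y),\qquad h_2(x,y)=(x,\;\gamma(x)y).
\]
These maps preserve the volume and commute with the required $R_\alpha$. They are
polynomial and have polynomial inverses, so they belong to $\Ent$.

We have $h(x,y)=(\gamma(Y)x,Y)$ with $Y=\gamma(x)y$. Replacing $y$ by $y\,e(t)$ replaces
$Y$ by $Y e(t)$. By \eqref{eq_design},
\[
 \int_0^1P\circ h\,(x,y\,e(t))\,dt
 =\int_0^1\!\!\int_{\Sp^3}P(g,\,Ye(t))\,dg\,dt=:P_1(Y).
\]
The function $P_1$ is a polynomial on $\Sp^3$ of degree at most $D$ and zero mean. A
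second application of \eqref{eq_design} gives
\[
 \Av(P\circ h)(x,y)=\int_0^1P_1\big(\gamma(x\,e(t))\,y\big)\,dt
 =\int_{\Sp^3}P_1(gy)\,dg=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
Let $\mathcal O$ be the Fr\'echet space of holomorphic functions on $M_\C$, and let
$\mathcal O_0$ be the subspace of functions with zero mean on $M$. Since $M_\C$ is a
closed submanifold of $\C^8$, polynomials are dense in $\mathcal O$. Choose a dense
sequence $\{\Phi_j\}$ in $\mathcal O_0$ and an exhaustion $\{K_r\}$ of $M_\C$ by compact
sets. With $\mathcal X$ as in Section \ref{sec_proof}, let
\[
 \mathcal V_{j,r}=\Big\{f\in\mathcal X:\ \sup_{K_r}|\Phi_j-(\psi\circ f-\psi)|<1/r
 \ \text{ for some }\psi\in\mathcal O\Big\}.
\]
This set is open, and we claim that it is dense.

It suffices to approximate $H\circ R_\alpha\circ H^{-1}$ when $q\alpha=0$ for some odd
$q$, since such $\alpha$ are dense in $\T^2$. Choose a polynomial $P$ of zero mean with
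$\sup_{K_r}|\Phi_j-P\circ H^{-1}|<1/r$. Take $h$ from Proposition \ref{prop_poly}, and put
$\tilde H=H\circ h$ and $f_\beta=\tilde H\circ R_\beta\circ\tilde H^{-1}$. The function
$u=P\circ h$ is a polynomial with $\Av u=0$. So for Diophantine $\beta$ the sum
\eqref{eq_fourier} is finite and defines a polynomial $\psi_0$. Then
$\psi=\psi_0\circ\tilde H^{-1}\in\mathcal O$ satisfies
\[
 \psi\circ f_\beta-\psi=P\circ H^{-1}
\]
on $M$, and hence on all of $M_\C$. Thus $f_\beta\in\mathcal V_{j,r}$, and
\eqref{eq_abc} proves the claim.

By Baire's theorem the intersection of all the sets $\mathcal U_{j,r}$ and
$\mathcal V_{j,r}$ is dense in $\mathcal X$. Each $f$ in this intersection is DUE, and its
holomorphic coboundaries are dense in $\mathcal O_0$. An $f$-invariant hyperfunction
therefore vanishes on $\mathcal O_0$, so it agrees on $\mathcal O$ with a multiple of
$\mu$. Finally, $\mathcal O$ is dense in $C^\omega(M)$, because the spherical harmonic
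expansion of an analytic function converges in a complex neighbourhood of $M$. Hence the
hyperfunction is a multiple of $\mu$.
\end{proof}

\end{document}
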